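\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\vol}{Vol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title{An elementary proof of the one-sided Dvoretzky Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Klartag and Vershynin showed that the diameter of a random section of a
symmetric convex body keeps the same order of magnitude up to a dimension
determined by one small ball probability. We give a short, self-contained
proof of their theorem, including the moment estimate, with explicit
constants. It needs neither the B-theorem nor concentration of measure.
The tools are rotation invariance and the inequalities of Markov, Jensen
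and Cauchy--Schwarz.
\end{abstract}

\section{Introduction}

The norm of a random vector can be far less likely to be unusually small
than to be unusually large. In convex geometry, this asymmetry between the
two tails becomes an asymmetry between the two inclusions in Dvoretzky's
theorem. The upper tail, and with it the inner inclusion, is governed by
concentration of measure. The purpose of this note is to show that the
passage from the lower tail to the outer inclusion is entirely elementary.

Let $K\subset\RR^n$ be a centrally symmetric convex body, and let
$\|\cdot\|$ be the norm whose unit ball is $K$. We write $|\cdot|$ and
$D^n$ for the Euclidean norm and its unit ball. The rotation invariant
probability measures on the sphere $S^{n-1}$ and on the Grassmannian
$G_{n,l}$ are denoted by $\sigma$ and $\mu$. Put
$$
M=\int_{S^{n-1}}\|x\|\,d\sigma(x),\qquad
b=\max_{x\in S^{n-1}}\|x\|,\qquad k(K)=n(M/b)^2 .
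$$
By Milman's form of Dvoretzky's theorem \cite{M}, most subspaces $E$ of
dimension $l<c\,k(K)$ satisfy
\begin{equation}\label{dvoretzky}
\tfrac{c}{M}(D^n\cap E)\ \subset\ K\cap E\ \subset\ \tfrac{C}{M}(D^n\cap E),
\end{equation}
where $c,C>0$ stand for universal constants. Klartag and Vershynin
\cite{KV} discovered that for the second inclusion $k(K)$ may be replaced
by $d(K)=d_2(K)$, where
$$
d_u(K)=\min\Big\{-\log\sigma\big\{x\in S^{n-1}:\ \|x\|\le M/u\big\},\ n\Big\},
\qquad u>1 .
$$
This parameter is always at least $c\,k(K)$. For the cube it grows like a
power of $n$, although $k(K)$ is only logarithmic.

Their argument has two steps, and we keep this plan. The first step turns
the single probability in the definition of $d_u(K)$ into a bound on
negative moments.

\begin{proposition}[Negative moments]\label{negative}
If $u>1$ and $1\le p\le \dfrac{d_u(K)}{2\log(144u)}$, then
$$
\Big(\int_{S^{n-1}}\|x\|^{-p}\,d\sigma(x)\Big)^{1/p}\le\frac{16u}{M}.
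$$
\end{proposition}

The second step, called the dimension lift in \cite{KV}, passes from random
lines to random subspaces. The outcome is the following.

\begin{theorem}[Klartag--Vershynin]\label{main}
Let $u>1$, and let $l$ be an integer with
$1\le l\le \dfrac{d_u(K)}{6\log(144u)}$. The inclusion
\begin{equation}\label{outer}
K\cap E\ \subset\ \frac{500\,u^{3/2}}{M}\,(D^n\cap E)
\end{equation}
holds for a set of $E\in G_{n,l}$ of measure greater than $1-e^{-l}$, and
\begin{equation}\label{moments}
\frac{2}{M}\le\Big(\int_{G_{n,l}}\diam(K\cap E)^l\,d\mu(E)\Big)^{1/l}
\le\frac{364\,u^{3/2}}{M}.
\end{equation}
\end{theorem}

The case $u=2$, which covers all $l\le d(K)/34$, is the main theorem of
\cite{KV}. The case of general $u$ is the extension stated there as a
remark.

\medskip
In \cite{KV}, each of the two steps rests on a substantial tool. The
negative moments are obtained by an argument of Lata{\l}a and Oleszkiewicz
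\cite{LO} from the B-theorem of Cordero-Erausquin, Fradelizi and Maurey
\cite{CFM}, which says that the Gaussian measure of $e^tK$ is log-concave
in $t$. The dimension lift combines a geometric inequality of Klartag
\cite{K} with a bound on high moments of $M_E$, the mean of the norm over
the unit sphere of a random subspace $E$. That bound is derived from
concentration of measure by a conditioning argument of Raz \cite{R}.

Paouris and Valettas \cite{PV1,PV2} refined both steps and gave another
proof of the lift; see also \cite{PPV,PTV}. Their treatment also uses the
B-theorem and a deviation inequality for $M_E$. Recently Mourtada \cite{Mo}
characterized Gaussian small ball probabilities by local Gaussian widths
and covering numbers, and the radii of random sections by local widths
alone. The connection found in \cite{KV} can be recovered from these much
more general results, which draw on Gaussian concentration and metric
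entropy.

The proof below uses none of this machinery. The B-theorem is replaced by
one rotation of a pair of Gaussian vectors (Lemma \ref{rotation}). The
whole analysis of $M_E$ is replaced by the identity
$$
\EE\,\|X_1\|\cdots\|X_l\|=M^l
$$
for independent uniform points $X_1,\dots,X_l$ of the sphere. What remains
is a form of Klartag's inequality, and we prove it in a few lines. No
result from the references is assumed.

\medskip
Section \ref{s:small} contains the proof of Proposition \ref{negative}.
The dimension lift and the proof of Theorem \ref{main} are in
Section \ref{s:diam}.

\section{Rotation invariance and the small ball probability}
\label{s:small}

Rotating two independent Gaussian vectors is a classical device. Fernique
\cite{F} used it to bound the upper tail of a norm. Schechtman,
Schlumprecht and Zinn \cite{SSZ} and Li \cite{Li} used it to prove weak
forms of the Gaussian correlation inequality; see also \cite{T}. The next
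lemma belongs to this family. The point here is to take the angle of
rotation comparable to the radius of the ball. A small probability at one
scale then forces decay at every smaller scale.

\begin{lemma}\label{rotation}
Let $G$ be a centered Gaussian vector in $\RR^n$ with $\EE\|G\|\le1$, and
let $F(t)=\PP\{\|G\|\le t\}$. Then for all $a,t\in(0,1]$,
$$
F(at)\le 2\,F(\sqrt2\,a)^{1/2}\,F(3t).
$$
\end{lemma}

\begin{proof}
Let $H$ be an independent copy of $G$. If $G$ and $H$ lie in the same
translate of $aK$, then $\|G-H\|\le2a$. Since $G-H$ has the law of
$\sqrt2\,G$, it follows that
\begin{equation}\label{shift}
\PP\{\|G+z\|\le a\}^2\le F(\sqrt2\,a)\qquad\text{for every }z\in\RR^n.
\end{equation}
Put $s=\sqrt{1-t^2}$. The vectors $U=sG+tH$ and $V=tG-sH$ are again
two independent copies of $G$, and $G=sU+tV$. If $\|G\|\le at$ and
$\|H\|\le2$, then $\|U\|\le3t$ and $\|V+\frac st U\|\le a$. By Markov's
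inequality $\PP\{\|H\|\le2\}\ge\frac12$, so
$$
\tfrac12F(at)\le\PP\big\{\|U\|\le3t,\ \|V+\tfrac st U\|\le a\big\}
\le F(3t)\,F(\sqrt2\,a)^{1/2}.
$$
In the last step we conditioned on $U$ and applied \eqref{shift} to $V$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{negative}]
By scaling we may assume $M=1$. Write $d=d_u(K)$ and $a=1/(8u)$. Let $G$ be
a centered Gaussian vector with covariance $\frac1n\mathrm{Id}$. Then
$G=|G|X$, where $X$ is uniform on $S^{n-1}$ and independent of $|G|$. In
particular $\EE\|G\|=\EE|G|\le1$.

On $D^n$, the density of $5G$ is at most $5^{-n}e^{n/2}\le e^{-n}$ times
the density of $G$. Hence $\PP\{|G|\le\frac15\}\le e^{-n}$. As
$\sqrt2\,a\le1/(5u)$, the definition of $d$ gives
$$
F(\sqrt2\,a)\le\PP\{|G|\le\tfrac15\}+\PP\{\|X\|\le\tfrac1u\}\le2e^{-d}.
$$
Lemma \ref{rotation} now yields
\begin{equation}\label{decay}
F(at)\le3e^{-d/2}F(3t),\qquad 0<t\le1 .
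\end{equation}

The moment $I=\EE\|G\|^{-p}$ is finite because $p<n$. By Fubini's theorem,
$r^pI=\int_0^\infty F(rt)\,pt^{-p-1}\,dt$ for every $r>0$. Take $r=a$, and
use \eqref{decay} for $t\le1$ and $F\le1$ for $t>1$. This gives
$$
a^pI\le3e^{-d/2}\,3^pI+1\le\tfrac12a^pI+1,
$$
since $e^{d/2}\ge(144u)^p\ge6\,(3/a)^p$ by the assumption on $p$. Thus
$I\le2a^{-p}\le(16u)^p$. Finally, $\EE|G|^{-p}\ge(\EE|G|)^{-p}\ge1$ by
Jensen's inequality, so
$$
\EE\|X\|^{-p}\le\EE|G|^{-p}\;\EE\|X\|^{-p}=I\le(16u)^p ,
$$
as required.
\end{proof}

\section{Diameters of random sections}
\label{s:diam}

For a subspace $E$, let $R_E=\max\{|x|:x\in K\cap E\}$. By symmetry,
$\diam(K\cap E)=2R_E$. Let $\sigma_E$ be the uniform probability measure on
$S(E)=S^{n-1}\cap E$.

\begin{proposition}[Dimension lift]\label{lift}
For every integer $1\le l\le n$,
$$
M^{-l}\le\int_{G_{n,l}}R_E^{\,l}\,d\mu(E)
\le\Big((8M)^l\int_{S^{n-1}}\|x\|^{-3l}\,d\sigma(x)\Big)^{1/2}.
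$$
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
Combine Proposition \ref{lift} with Proposition \ref{negative} for $p=3l$.
Since $8\cdot16^3<182^2$, we get
$$
\frac1M\le\Big(\int_{G_{n,l}}R_E^{\,l}\,d\mu(E)\Big)^{1/l}
\le\frac{182\,u^{3/2}}{M},
$$
which is \eqref{moments}. By Markov's inequality, \eqref{outer} fails with
probability at most $(182/500)^l<e^{-l}$.
\end{proof}

To prove Proposition \ref{lift} we need an inequality inside a fixed
subspace. It is essentially due to Klartag \cite{K}. Its formulation
through moments of the Euclidean norm follows \cite[Section 2]{PV2}, where
the idea is traced back to Rudelson.

\begin{lemma}\label{fixed}
For every $E\in G_{n,l}$,
$$
R_E^{\,2l}\int_{S(E)}\|x\|^{-l}\,d\sigma_E(x)
\le8^l\int_{S(E)}\|x\|^{-3l}\,d\sigma_E(x).
$$
\end{lemma}

\begin{proof}
Let $T=K\cap E$, and choose $z\in T$ with $|z|=R_E$. The set $z+T$ has
barycenter $z$ and is contained in $2T$. By Jensen's inequality,
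$$
R_E^{\,2l}\vol(T)\le\int_{z+T}|y|^{2l}\,dy\le\int_{2T}|y|^{2l}\,dy
=8^l\int_T|y|^{2l}\,dy .
$$
In polar coordinates,
$\int_T|y|^q\,dy=\frac{l}{l+q}\vol(D^l)\int_{S(E)}\|x\|^{-l-q}\,d\sigma_E(x)$.
Substituting this with $q=0$ and $q=2l$ proves the lemma, with a factor $3$
to spare.
\end{proof}

As in the argument of Raz used in \cite{KV}, we generate the random
subspace by independent points. We then use the product of their norms as a
weight in the Cauchy--Schwarz inequality, so that no tail estimate is
needed.

\begin{proof}[Proof of Proposition \ref{lift}]
Let $X_1,\dots,X_l$ be independent and uniform on $S^{n-1}$. Their span $E$
has dimension $l$ almost surely. The orthogonal group acts transitively on
the pairs consisting of an $l$-dimensional subspace and a unit vector in
it, so there is only one invariant probability measure on such pairs. The
law of each pair $(E,X_i)$ is invariant. Therefore $E$ has law $\mu$, and
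given $E$, each $X_i$ has law $\sigma_E$. (The $X_i$ need not be
independent given $E$.)

Since $R_E\ge1/\|X_1\|$, Jensen's inequality gives
$\EE R_E^{\,l}\ge M^{-l}$.

For the upper bound, let $W=\|X_1\|\cdots\|X_l\|$. By independence and by
the inequality between the geometric and arithmetic means,
$$
\EE W=M^l,\qquad \frac1W\le\frac1l\sum_{i=1}^l\|X_i\|^{-l}.
$$
The pairs $(E,X_i)$ all have the same law, so the Cauchy--Schwarz
inequality gives
$$
\big(\EE R_E^{\,l}\big)^2
\le\EE W\cdot\EE\frac{R_E^{\,2l}}{W}
\le M^l\,\EE\big(R_E^{\,2l}\,\|X_1\|^{-l}\big)
\le(8M)^l\,\EE\|X_1\|^{-3l}.
$$
The last step is Lemma \ref{fixed}, applied conditionally on $E$.
\end{proof}

\noindent{\bf Remark.}\ \ The convexity of $K$ was used only through the
triangle inequality, twice in Lemma \ref{rotation} and once in
Lemma \ref{fixed}. The proof therefore applies to any continuous symmetric
quasi-norm with $\|x+y\|\le\kappa(\|x\|+\|y\|)$. Lemma \ref{rotation} then
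reads $F(at)\le2F(\sqrt2\,\kappa a)^{1/2}F(3\kappa t)$, and the factor
$8^l$ in Lemma \ref{fixed} becomes $(2\kappa)^{3l}$. Choosing
$a=1/(8\kappa u)$, one obtains Theorem \ref{main} with $144\kappa^2u$ in
place of $144u$ and $\kappa^3u^{3/2}$ in place of $u^{3/2}$.

\end{document}
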